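\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spec}{\operatorname{spec}}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Zeros and sharp inequalities for Tur\'an determinants]
{Zeros, infinite divisibility and sharp inequalities for Tur\'an determinants of Tricomi functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tur\'an determinants of every order formed from the Tricomi functions $\psi(a,c,x)$, where $a>0$ and $c\le a+1$, are shown to have no zeros in the cut plane, and their logarithmic derivatives are shown to be, up to sign, Stieltjes transforms. This extends to all orders the theorem of Ismail and Kelker behind the infinite divisibility of the $F$ distribution. It follows from a general theorem of Lee--Yang type on the non-vanishing of Selberg type integrals. As applications we prove that the Lawley--Hotelling trace, the multivariate analogue of the $F$ statistic, is infinitely divisible, and we extend the sharp Tur\'an type inequalities of Baricz and Ismail for $\psi$ to determinants of arbitrary order. Determinants of parabolic cylinder functions and modified Bessel functions are treated as well.
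\end{abstract}

\maketitle

\section{Introduction}

Tur\'an's inequality for Legendre polynomials fixes the sign of a Hankel determinant of order two, and Karlin and Szeg\H o \cite{ks} began the systematic study of such determinants of arbitrary order. For transcendental special functions much less is known about the determinants than about their entries. Tricomi's function $\psi(a,c,x)$ is a typical example. For $a>0$ and $c<1$ it has no zeros in the cut plane $|\arg x|<\pi$, and Ismail and Kelker \cite{kelker} proved that $-\psi'/\psi$ is a Stieltjes transform. From this they obtained the infinite divisibility of the Fisher--Snedecor $F$ distribution. Baricz and Ismail \cite{bi} derived from the same representation sharp two-sided Tur\'an type inequalities, which were refined in \cite{bps}. For determinants of higher order, the results closest to ours concern the positive half-line: complete monotonicity \cite{bi,il}, and questions of sign and total positivity \cite{salazar,simon}. The classical arguments which locate the zeros of $\psi$ rely on its linear differential equation of second order. The determinants are governed instead by the fifth Painlev\'e equation \cite{fw}.

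We show here that the whole theory extends to determinants of every order. The reason is a general principle. Consider the zero-free holomorphic functions on a product of right half-planes whose modulus does not increase with the real part of any variable. We prove that this class is preserved when a symmetric group of variables is integrated against
$$\prod_{j}t_j^{a-1}\prod_{j<k}|t_k-t_j|^{\beta}\,\dd t,\qquad a>0,\ \beta\ge1.$$
In particular such an integral never vanishes, however much its integrand oscillates. The case $\beta=2$ gives the results on Tur\'an determinants. The case $\beta=1$ gives the multivariate form of the Ismail--Kelker theorem: $\tr(W_1W_2^{-1})$ is infinitely divisible for independent Wishart matrices $W_1,W_2$, even when their covariance matrices differ.

The general principle is proved in Section 2. In Section 3 it is applied to the zeros and the Stieltjes representation of Tur\'an determinants of Tricomi functions, and to infinite divisibility. Section 4 contains the sharp Tur\'an type inequalities of arbitrary order. Parabolic cylinder functions and modified Bessel functions are the subject of Section 5.

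\section{Selberg type integrals without zeros}

Let $\Pi=\{z\in\mathbb{C}:\re z>0\}$. We denote by $\cC_d$ the class of holomorphic functions $F:\Pi^d\to\mathbb{C}\setminus\{0\}$ such that
$$\re\left(-\frac{\partial_kF}{F}\right)\ge0,\qquad k=1,\dots,d.$$
Equivalently, $|F|$ is non-increasing in the real part of each variable. The class $\cC_0$ consists of the non-zero constants. Examples are $e^{-z_1z_2}$, $e^{-z_1^2/2}$ and $(z_1+\theta)^{-s}$ with $\theta\in\Pi$, $s\ge0$. These classes are preserved by taking products, by fixing some of the variables, and by substituting for the variables non-zero linear forms with non-negative coefficients. By Hurwitz's theorem, $\cC_d\cup\{0\}$ is closed under locally uniform limits.

A holomorphic function $h$ on $\Pi$ with $\re h\ge0$ is called a Carath\'eodory function. It has no zeros unless $h\equiv0$, and it satisfies
\begin{equation}\label{growth}
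|h'(z)|\le\frac{\re h(z)}{\re z},\qquad |h(z)|\le C\,\frac{1+|z|^2}{\re z}.
\end{equation}
It has the Herglotz representation
\begin{equation}\label{herglotz}
h(z)=\ii c_0+c_1z+\int_{\mathbb{R}}\left(\frac1{z-\ii r}-\frac{\ii r}{1+r^2}\right)\dd\rho(r),
\end{equation}
with $c_0\in\mathbb{R}$, $c_1\ge0$ and $\rho\ge0$. Here $\rho(\{0\})=\lim_{t\downarrow0}th(t)$. If $t|h(t)|\le K$ for all $t>0$, then $h(z)=\int(z-\ii r)^{-1}\dd\rho(r)$ and $\rho(\mathbb{R})\le K$.

By a theorem of Berkson and Porta \cite{bp}, the problem $\dot y_\tau=h(y_\tau)$, $y_0=z$, has a solution $y_\tau(z)\in\Pi$ for all $\tau\ge0$, holomorphic in $z\in\Pi$. Since $h(y_\tau(z))=y_\tau'(z)h(z)$, the first inequality in \eqref{growth}, applied to $y_\tau$, gives $|h(y_\tau)|\le|h(z)|\,|y_\tau|/\re z$. Hence
\begin{equation}\label{flow}
\re y_\tau(z)\ge\re z,\qquad |y_\tau(z)|\le|z|\exp\left(\frac{\tau|h(z)|}{\re z}\right).
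\end{equation}

We begin with two less obvious operations which preserve $\cC_d$. Below, $\spec$ denotes the list of eigenvalues, repeated according to multiplicity.

\begin{theorem}\label{th1}
{\rm(a)} If $F\in\cC_{1+m}$ and $p\ge3$, then the function
$$(R_pF)(t,w)=pt^p\int_0^\infty\frac{F(t+r,w)}{(t+r)^{p+1}}\,\dd r,\qquad t\in\Pi,\ w\in\Pi^m,$$
belongs to $\cC_{1+m}$.

{\rm(b)} Let $F(t,w)\in\cC_{n+m}$ be symmetric in $t=(t_1,\dots,t_n)$, and let $L$ be a real positive definite matrix of order $n$. Then $F(\spec(L\diag(t)L),w)$ belongs to $\cC_{n+m}$.
\end{theorem}

\begin{proof}[\bf Proof]
We first establish the following claim.

\smallskip
$(*)$ {\em Let $g,h$ be Carath\'eodory functions with $|h(t)|\le t/3$ for $t>0$. Let $q$ be a holomorphic solution of $q-hq'=g$ on $\Pi$ such that $|q(z)|\le C(1+|z|^2)/\re z$. Then $\re q\ge0$.}
\smallskip

Indeed, if $y_\tau$ is the flow of $h$, then
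$$q_T(z):=\int_0^Te^{-\tau}g(y_\tau(z))\,\dd\tau=q(z)-e^{-T}q(y_T(z))$$
is a Carath\'eodory function. For $z>0$ the last term is $O(e^{-T/3})$ by \eqref{flow}. Thus $q_T\to q$ on $(0,\infty)$, hence on $\Pi$ by Vitali's theorem, and $(*)$ follows.

(a) Since $|F(t+r,w)|\le|F(t,w)|$, the integral converges and is holomorphic. Put
$$f(t,w)=t^{-p-1}F(t,w),\qquad I(t,w)=\int_0^\infty f(t+r,w)\,\dd r,\qquad M=I/f,$$
so that $R_pF=pt^pI$ and $\partial_tI=-f$. From $|M|\le\int_0^\infty|t/(t+r)|^{p+1}\dd r$ we get
\begin{equation}\label{Mbound}
|M(t,w)|\le C|t|\quad(t\in\Pi),\qquad |M(t,w)|\le t/p\quad(t>0).
\end{equation}
The function $v=((p+1)/t-\partial_tF/F)^{-1}$ has positive real part, and $|v|\le t/(p+1)$ for $t>0$. Moreover $M-v\,\partial_tM=v$. Applying $(*)$ for each fixed $w$, we find $\re M\ge0$. The same equation shows that $M(\cdot,w)\not\equiv0$. Therefore $M$, and with it $R_pF$, has no zeros.

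Next let $u=-\partial_{w_k}F/F$ and $q=-\partial_{w_k}I/I$. Differentiating $\partial_tI=-f$ with respect to $w_k$ gives $q-M\partial_tq=u$. We have $q=u-\partial_{w_k}M/M$, and $|\partial_{w_k}M/M|\le1/\re w_k$ by \eqref{growth}. So $q$ satisfies the growth condition of $(*)$ as a function of $t$, and $(*)$ with $h=M$ gives $\re q\ge0$.

It remains to consider $-\partial_t\log R_pF=1/M-p/t$. For fixed $w$, the function $1/M$ is a Carath\'eodory function. By \eqref{Mbound} its Herglotz measure has mass $\lim_{t\downarrow0}t/M\ge p$ at the origin. Hence $\re(1/M-p/t)\ge0$.

(b) For $t\in\Pi^n$ the matrix $L\diag(t)L$ has positive definite Hermitian part, so its eigenvalues lie in $\Pi$. A symmetric holomorphic function of the eigenvalues is holomorphic in the coefficients of the characteristic polynomial. Thus the new function is holomorphic and has no zeros, and only its $t$-derivatives need attention. Write $F=e^{-\phi}$, where $\phi$ is holomorphic and symmetric in $t$.

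Suppose first that $\im\phi$ is bounded. Fix $w$ and $\varepsilon>0$, and put
$$\chi(t)=\im\phi\bigl(\varepsilon+\spec(L\diag(t)L),w\bigr),$$
where $\varepsilon$ is added to every eigenvalue. This function is bounded on $\Pi^n$ and pluriharmonic near its closure. For $r\in\mathbb{R}^n$ we have $\chi(\ii r)=\im\phi(\varepsilon+\ii\lambda,w)$, where $\lambda_1\le\dots\le\lambda_n$ are the eigenvalues of the real symmetric matrix $L\diag(r)L$. Each $\lambda_j$ is non-decreasing in each $r_k$, and
$$\frac{\partial}{\partial\lambda_j}\im\phi(\varepsilon+\ii\lambda,w)=\re\partial_j\phi\ge0.$$
So $\chi(\ii r)$ is non-decreasing in each $r_k$. Now $\chi$ is the iterated Poisson integral of these boundary values, and the Poisson integral commutes with vertical translations. Hence $\partial\chi/\partial(\im t_k)\ge0$ on $\Pi^n$. Letting $\varepsilon\to0$ gives the assertion.

To finish, we approximate an arbitrary $\phi$ by functions of the same kind with bounded imaginary part. Let $d=n+m$, $\varepsilon>0$, $K>0$ and $u_k(y)=(\partial_k\phi)(y+\varepsilon)$. For $z\in\Pi^d$ consider the system
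\begin{equation}\label{fixed}
y_k=\left(\frac1{z_k}+\frac{u_k(y)}K\right)^{-1},\qquad k=1,\dots,d.
\end{equation}
If $0<\delta<\min_k\re(1/z_k)$, the functions $u_k$ are bounded on the polydisc $\{y:\re(1/y_k)>\delta\text{ for all }k\}$. So the right-hand side of \eqref{fixed} maps this polydisc into a compact subset of itself. By the Earle--Hamilton theorem \cite{eh} it has a unique fixed point $y=y(z)$, which is the limit of the iterates and is therefore holomorphic in $z$. Define
$$\phi_K(z)=\phi(y+\varepsilon)+K\sum_{k=1}^d\left(\log z_k-\log y_k+\frac{y_k}{z_k}-1\right),\qquad y=y(z).$$
By uniqueness, $\phi_K$ is symmetric in the first $n$ variables. As $K\to\infty$ we have $y-z=O(1/K)$, and so $\phi_K(z)\to\phi(z+\varepsilon)$, locally uniformly. The system \eqref{fixed} says that the expression defining $\phi_K$ is stationary in $y$. Consequently
$$\partial_k\phi_K=\frac K{z_k}\left(1-\frac{y_k}{z_k}\right)=\left(\frac1{u_k(y)}+\frac{z_k}K\right)^{-1},$$
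with the value $0$ where $u_k(y)=0$. This has non-negative real part and modulus at most $K/\re z_k$. As a function of $z_k$ it therefore equals $\int(z_k-\ii r)^{-1}\dd\rho(r)$ with $\rho(\mathbb{R})\le K$. Hence $\im\phi_K$ changes by at most $\pi K$ when one variable is changed, and so it is bounded. Apply the first case to $e^{-\phi_K}$, and let $K\to\infty$ and then $\varepsilon\to0$.
\end{proof}

Write $V(t)=\prod_{j<k}(t_k-t_j)$ and $\sigma(t)=t_1+\dots+t_n$. We consider two families of positive symmetric measures on $(0,\infty)^n$:
\begin{align}
\dd\mu(t)&=|V(t)|^\beta\prod_{j=1}^nt_j^{a-1}\,\dd t,&&a>0,\quad\beta\ge1,\label{mu1}\\
\dd\mu(t)&=V(t)\det\bigl[t_k^{a_j-1}\bigr]_{j,k=1}^n\,\dd t,&&0<a_1<\dots<a_n.\label{mu2}
\end{align}
They are homogeneous, of degrees $N=na+\beta n(n-1)/2$ and $N=a_1+\dots+a_n+n(n-1)/2$ respectively. The next theorem is the main result of the paper.

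\begin{theorem}\label{th2}
Let $n\ge1$ and $m\ge0$, and let $\mu$ be given by \eqref{mu1} or \eqref{mu2}. Suppose that $F(t,w)\in\cC_{n+m}$ is symmetric in $t$, and that $\sup_{w\in K}|F(t,w)|$ is $\mu$-integrable for every compact $K\subset\Pi^m$. Then
$$G(w)=\int_{(0,\infty)^n}F(t,w)\,\dd\mu(t)$$
belongs to $\cC_m$. In particular, $G$ never vanishes.
\end{theorem}

\begin{proof}[\bf Proof]
In the first four steps we assume that $m\ge1$ and that $F$ is bounded on $(0,\infty)^n\times K$ for every compact $K$. Under these assumptions we prove that $G\in\cC_m\cup\{0\}$.

\smallskip
{\em Step 1. A diffusion.} Put $t_j=e^{y_j}$ and $\Omega=\{y\in\mathbb{R}^n:y_1<\dots<y_n\}$. For real $a$ and $\beta\ge1$ let
$$U(y)=a\sum_jy_j+\beta\sum_{j<k}\log(e^{y_k}-e^{y_j}),\qquad \dd\nu=e^{U(y)}\dd y\quad\text{on }\Omega.$$
Thus $\nu$ is the measure \eqref{mu1}, restricted to ordered points and written in the coordinates $y$. The function $U$ is concave, because $\log(e^s-1)$ is concave, and
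\begin{equation}\label{drift}
\partial_jU=a+\beta(n-1)+\beta\sum_{k\ne j}\frac{t_k}{t_j-t_k}.
\end{equation}
Consider the equation $\dd Y=\nabla U(Y)\,\dd\tau+\sqrt2\,\dd\mathcal{B}$, where $\mathcal{B}$ is a standard Brownian motion in $\mathbb{R}^n$. The drift \eqref{drift} differs from Dyson's drift $\beta\sum_{k\ne j}(y_j-y_k)^{-1}$ by a bounded smooth function. For $\beta\ge1$, Dyson's process started in $\Omega$ exists for all times and stays in $\Omega$ \cite[Proposition 4.3.5]{agz}. By Girsanov's theorem the same is true of $Y$. Since $Y$ is a non-explosive gradient diffusion, its semigroup $P_T$ is symmetric with respect to $\nu$ and preserves $\nu$. We write $P_TF(y,w)$ for the expectation of $F(e^{Y_T},w)$ when $Y_0=y$.

\smallskip
{\em Step 2. For $y\in\Omega$ and $T>0$ we have $P_TF(y,\cdot)\in\cC_m\cup\{0\}$.} Let $h>0$ be small and $p=(2h)^{-1/2}$. Let $J$ be the matrix with zeros on the diagonal and ones elsewhere, and let $L=(\mathrm{Id}+\sqrt{\beta h}\,J)^{1/2}$. Define one step of a Markov chain on ordered positive $n$-tuples as follows. Replace $t$ by $\spec(L\diag(t)L)$, multiply the $j$-th entry by
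$$\exp\left(h\bigl(a+\beta(n-1)\bigr)+\frac{E_j-1}p\right),$$
where the $E_j$ are independent standard exponential variables, and reorder.

For $t>0$, the value $(R_pF)(t,w)$ is the expectation of $F(te^{E_1/p},w)$. So the transition operator of the chain acts on a symmetric function by applying $R_p$ in each of the $n$ variables, then a dilation, and then the operation of Theorem \ref{th1}(b). The result is again symmetric, since $L$ commutes with permutations. By Theorem \ref{th1}, every power of this operator maps $F$ into $\cC_{n+m}$.

The matrix $L\diag(t)L$ is similar to $\diag(t)(\mathrm{Id}+\sqrt{\beta h}\,J)$. For distinct $t_j$, second order perturbation theory gives its eigenvalues as
$$t_j+\beta h\sum_{k\ne j}\frac{t_jt_k}{t_j-t_k}+O(h^{3/2}).$$
On a compact subset of $\Omega$, reordering is needed only with probability $O(e^{-\delta p})$ for some $\delta>0$. In the coordinates $y$, one step therefore has mean $h\nabla U(y)+o(h)$, covariance $2h\,\mathrm{Id}+o(h)$ and third absolute moment $O(h^{3/2})$, uniformly on compact subsets of $\Omega$. We apply the diffusion approximation theorem \cite[Section 7.4]{ek} up to the exit times from such subsets. Since $Y$ does not leave $\Omega$, it shows that the position after $\lfloor T/h\rfloor$ steps converges in law to $Y_T$ as $h\to0$. Thus $P_TF(y,\cdot)$ is the pointwise limit of a locally bounded family in $\cC_m$, and Vitali's theorem completes this step.

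\smallskip
{\em Step 3. The measure \eqref{mu1}.} This measure is infinite, so in place of convergence to equilibrium we use a ratio limit. Let
$$d_T(y,y')=\sup_{|g|\le1}|P_Tg(y)-P_Tg(y')|\le2.$$
Couple two copies $Y,Y'$ of the diffusion by reflection, as in \cite{lr}. Since $U$ is concave, $\langle Y-Y',\nabla U(Y)-\nabla U(Y')\rangle\le0$. Until the copies meet, $|Y-Y'|$ is therefore bounded above by a one-dimensional Brownian motion of variance $8\tau$ started at $|y-y'|$. They meet almost surely, and so $d_T(y,y')\to0$ as $T\to\infty$.

Fix a bounded function $\varrho\ge0$ with $\int\varrho\,\dd\nu=1$, and put $G_0(w)=\int_\Omega F(e^y,w)\,\dd\nu(y)=G(w)/n!$. For bounded $g$, the symmetry of $P_T$ gives
\begin{multline*}
\int g\,\bigl(P_TF(\cdot,w)-G_0(w)P_T\varrho\bigr)\,\dd\nu\\
=\iint F(e^y,w)\varrho(y')\bigl(P_Tg(y)-P_Tg(y')\bigr)\,\dd\nu(y)\,\dd\nu(y').
\end{multline*}
Take the supremum over $|g|\le1$, and integrate over a compact polydisc $K\subset\Pi^m$ with respect to Lebesgue measure. By dominated convergence,
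$$\varepsilon_T:=\int_\Omega\int_K\bigl|P_TF(y,w)-G_0(w)P_T\varrho(y)\bigr|\,\dd w\,\dd\nu(y)\longrightarrow0.$$
As $\int P_T\varrho\,\dd\nu=1$, there is a point $y_T\in\Omega$ with $P_T\varrho(y_T)>0$ and
$$\int_K\left|\frac{P_TF(y_T,w)}{P_T\varrho(y_T)}-G_0(w)\right|\dd w\le\varepsilon_T.$$
For holomorphic functions, convergence in $L^1(K)$ implies locally uniform convergence inside $K$. Since $K$ is arbitrary, Step 2 gives $G_0\in\cC_m\cup\{0\}$.

\smallskip
{\em Step 4. The measure \eqref{mu2}.} Use Steps 1 and 2 with $\beta=2$ and $a=1-n$. Then $e^U=\eta^2$, where
$$\eta(y)=V(t)\prod_jt_j^{(1-n)/2}=\det\bigl[e^{(j-(n+1)/2)y_k}\bigr]_{j,k=1}^n$$
is an eigenfunction of the Laplacian which is positive in $\Omega$ and vanishes on its boundary. Hence $Y$ is the Doob transform by $\eta$ of $\sqrt2\,\mathcal{B}$ killed on leaving $\Omega$. By the Karlin--McGregor formula \cite{km},
$$P_TF(y,w)=C(T,y)\int_\Omega\det\bigl[e^{y_jv_k/(2T)}\bigr]\,e^{-|v|^2/(4T)}\,\eta(v)F(e^v,w)\,\dd v$$
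with $C(T,y)>0$. Choose $y_j=2T(a_j+(n-1)/2)$. Then $\det[e^{y_jv_k/(2T)}]\eta(v)\,\dd v$ is the measure \eqref{mu2} in logarithmic coordinates. As $T\to\infty$ the integral tends to $G(w)/n!$ locally uniformly, so again $G\in\cC_m\cup\{0\}$.

\smallskip
{\em Step 5. The general case.} Let $F$ be as in the theorem. Introduce two new variables $z,x\in\Pi$ and put
$$\widetilde F(t,w,z,x)=F(t_1+z,\dots,t_n+z,w)\,e^{-x\sigma(t)}.$$
This function belongs to $\cC_{n+m+2}$, and for positive $t$ its modulus is at most $|F(z,\dots,z,w)|e^{-\sigma(t)\re x}$. By the previous steps, $\widetilde G=\int\widetilde F\,\dd\mu$ belongs to $\cC_{m+2}\cup\{0\}$. By homogeneity,
$$\lim_{x\to+\infty}x^N\widetilde G(w,z,x)=F(z,\dots,z,w)\int e^{-\sigma(t)}\dd\mu(t)\ne0,$$
so $\widetilde G\in\cC_{m+2}$. We have $|\widetilde F(t,w,\varepsilon,\varepsilon)|\le|F(t,w)|$ for $\varepsilon>0$, and hence $\widetilde G(w,\varepsilon,\varepsilon)\to G(w)$ locally uniformly as $\varepsilon\downarrow0$. Finally, $|\widetilde G(w,\varepsilon,\varepsilon)|$ is non-increasing in $\varepsilon$. Therefore $|G(w)|\ge|\widetilde G(w,1,1)|>0$, and $G\in\cC_m$.
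\end{proof}

\begin{remark}
{\em The strategy of building a complicated operator out of simple ones which preserve a class of zero-free functions comes from the Lee--Yang theory of Newman \cite{newman} and of Lieb and Sokal \cite{ls}. There the model functions are polynomials without zeros in a product of half-planes, whereas $\cC_d$ contains the negative powers of these polynomials. The implication $(*)$ is akin to the first order differential subordinations of \cite{mm}. For Laplace transforms of generalized gamma convolutions in one variable, the invariance under $R_p$ is a case of Bondesson's product theorem \cite{bond15}. A different positivity preserving approximation scheme, acting on Thorin measures, appears in the work of Wang and Yin \cite{wy}.}
\end{remark}

\section{Tur\'an determinants of Tricomi functions and infinite divisibility}

For $a>0$ and $\re x>0$, Tricomi's function is given by \cite[p. 505]{abra}
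\begin{equation}\label{tricomi}
\Gamma(a)\psi(a,c,x)=\int_0^\infty e^{-xt}t^{a-1}(1+t)^{c-a-1}\,\dd t.
\end{equation}
Its Tur\'an determinant of order $n$ is
\begin{align}
H_n(a,c,x)&=\det\bigl[\Gamma(a+j+k)\psi(a+j+k,c+j+k,x)\bigr]_{j,k=0}^{n-1}\notag\\
&=\frac1{n!}\int_{(0,\infty)^n}e^{-x\sigma(t)}V^2(t)\prod_{j=1}^nt_j^{a-1}(1+t_j)^{c-a-1}\,\dd t,\label{heine}
\end{align}
where the second line is Heine's formula. We first treat a wider family of integrals.

\begin{theorem}\label{th3}
Let $\mu$ be given by \eqref{mu1} or \eqref{mu2}, and let
$$f(t)=e^{-b/t}\prod_{i=1}^{\ell}(t+\theta_i)^{-s_i},\qquad b\ge0,\quad\theta_i>0,\quad s_i\ge0.$$
If $b>0$, the parameters $a$ or $a_1<\dots<a_n$ may be any real numbers. Then
$$Z(x)=\int_{(0,\infty)^n}e^{-x\sigma(t)}\prod_{j=1}^nf(t_j)\,\dd\mu(t)$$
extends to a holomorphic function without zeros in $|\arg x|<\pi$, and
\begin{equation}\label{stieltjes}
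S(x):=-\frac{Z'(x)}{Z(x)}=\int_{[0,\infty)}\frac{\dd\omega(r)}{x+r}
\end{equation}
for a positive measure $\omega$. If $b=0$, the total mass of $\omega$ is $N$. If $Z$ can be continued analytically to a point of the negative half-line, from either side, then it does not vanish there.
\end{theorem}

\begin{proof}[\bf Proof]
By homogeneity, for $\lambda>0$ we have
\begin{equation}\label{rotate}
Z(\lambda x)=\lambda^{-N}\int e^{-x\sigma(t)}\prod_{j=1}^nf(t_j/\lambda)\,\dd\mu(t).
\end{equation}
The right-hand side is holomorphic in $(\lambda,x)\in\Pi^2$. Its value at $\lambda=x=\sqrt\xi$ continues $Z(\xi)$ to the cut plane, and \eqref{rotate} then holds on all of $\Pi^2$.

Fix $\lambda\in\Pi$. If $b=0$, then $f(t/\lambda)$ is a constant multiple of $\prod_i(t+\lambda\theta_i)^{-s_i}$. So the integrand in \eqref{rotate} belongs to $\cC_{n+1}$ as a function of $(t,x)$, and $x\mapsto Z(\lambda x)$ belongs to $\cC_1$ by Theorem \ref{th2}. If $b>0$, replace $e^{-b\lambda/t}$ by
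$$\left(1+\frac{b\lambda}{kt}\right)^{-k}=t^k\left(t+\frac{b\lambda}k\right)^{-k}$$
with $k$ large, and absorb $t^k$ into $\mu$. The modulus of this factor is at most $(1+b\re\lambda/(kt))^{-k}$, which decreases with $k$. We may therefore let $k\to\infty$. Since $Z\not\equiv0$, we reach the same conclusion.

Thus $Z$ has no zeros in the cut plane, and $\re(\lambda S(\lambda x))\ge0$ for all $\lambda,x\in\Pi$. For $\im\xi>0$, put $x=\xi/\lambda$ and let $\lambda\to\ii$. This gives $\im S(\xi)\le0$. For $x>0$, the number $S(x)$ is the mean of $\sigma(t)$ under the normalized integrand of $Z(x)$, so it is positive and tends to $0$ as $x\to\infty$. These properties characterize the functions of the form \eqref{stieltjes}; see \cite[Chapter 7]{ssv}. If $b=0$, the substitution $t\mapsto t/x$ shows that $xS(x)\to N$ as $x\to\infty$, so $\omega$ has mass $N$.

Finally, a zero of order $k$ at a point $x_0$ on the upper side of the cut would give $S(x_0+\ii\varepsilon)\sim\ii k/\varepsilon$, which contradicts $\im S\le0$. The lower side follows by conjugation.
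\end{proof}

In the following result the rows of the determinant need not be equally spaced.

\begin{theorem}\label{th4}
Let $0<a_1<\dots<a_n$ and $B\ge0$. Then the determinant
$$\det\bigl[\Gamma(a_j+k)\psi(a_j+k,a_j+k+1-B,x)\bigr]_{1\le j\le n,\ 0\le k\le n-1}$$
has no zeros with $x\ne0$ and $|\arg x|\le\pi$, and it satisfies \eqref{stieltjes}. In particular, if $a>0$ and $c\le a+1$, then for every $n\ge1$ the determinant $H_n(a,c,x)$ has no zeros in this sector, and
\begin{equation}\label{Hstieltjes}
-\frac{H_n'(a,c,x)}{H_n(a,c,x)}=\int_{[0,\infty)}\frac{\dd\omega_{n,a,c}(r)}{x+r},\qquad|\arg x|<\pi,
\end{equation}
where $\omega_{n,a,c}$ is a positive measure of total mass $n(a+n-1)$.
\end{theorem}

\begin{proof}[\bf Proof]
By \eqref{tricomi} and Andr\'eief's identity, the determinant equals $Z(x)/n!$ for the measure \eqref{mu2} and $f(t)=(1+t)^{-B}$. Its entries continue analytically across the negative half-line. So Theorem \ref{th3} applies. For $H_n$ take $a_j=a+j-1$ and $B=a+1-c$.
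\end{proof}

\begin{remark}
{\em For $n=1$ and $c<1$, formula \eqref{Hstieltjes} is the representation of Ismail and Kelker \cite{kelker}, who also found the measure explicitly. Some restriction on $c$ is needed, since $\psi(a,a+2,x)=x^{-a-1}(x+a)$.

The determinants denoted in \cite{bi} by ${}_2\mathrm{Det}_{n-1}$ and ${}_5\mathrm{Det}_{n-1}$ both equal $H_n(a,c,x)$, and ${}_1\mathrm{Det}_{n-1}$ equals $H_n(a,c-2n+2,x)$. They were shown to be completely monotonic in \cite{bi,il}. By \eqref{Hstieltjes}, for $c\le a+1$ every positive power of $H_n$ is completely monotonic. Moreover, $H_n$ is a tau function of the fifth Painlev\'e equation \cite{fw}, and Theorem \ref{th4} says that the corresponding Hamiltonian has no poles in the cut plane.}
\end{remark}

A probability distribution on $[0,\infty)$ is a generalized gamma convolution if it is a weak limit of laws of sums of independent gamma variables. Such a distribution is self-decomposable, and in particular infinitely divisible. By Thorin's representation \cite[Section 3.1]{bond92}, a law with Laplace transform $\mathcal{L}$ belongs to this class whenever $-\mathcal{L}'/\mathcal{L}$ has the form \eqref{stieltjes}. We now apply this to the Lawley--Hotelling trace, which is also known as Hotelling's generalized $T_0^2$; see \cite[Chapter 10]{muirhead}.

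\begin{theorem}\label{th5}
Let $W_1$ and $W_2$ be independent real Wishart matrices of order $d$, with $n\in\{1,2,\dots\}$ and $\nu>d-1$ degrees of freedom respectively, and with arbitrary positive definite covariance matrices. Then the distribution of $\tr(W_1W_2^{-1})$ is a generalized gamma convolution. In particular it is infinitely divisible.
\end{theorem}

\begin{proof}[\bf Proof]
After a simultaneous congruence we may assume that the covariance matrices are $\Theta=\diag(\theta_1,\dots,\theta_d)$ and $\mathrm{Id}$. Let $x>0$, and let $\propto$ denote equality up to a positive factor independent of $x$. Taking the expectation over $W_1$ first, we find for the Laplace transform
$$\mathcal{L}(x)\propto\int_{W>0}(\det W)^{(n+\nu-d-1)/2}e^{-\tr W/2}\det(W+2x\Theta)^{-n/2}\,\dd W.$$
Write the last determinant as a Gaussian integral over real $d\times n$ matrices $X$, and integrate out $W$. This gives
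$$\mathcal{L}(x)\propto\int e^{-x\tr(X^T\Theta X)}\det(\mathrm{Id}+XX^T)^{-(n+\nu)/2}\,\dd X.$$
Now $\det(\mathrm{Id}+XX^T)=\det(\mathrm{Id}+X^TX)$. Express the power of the latter as a Wishart integral over positive definite matrices $W'$ of order $n$, and integrate out the rows of $X$. We obtain
$$\mathcal{L}(x)\propto\int_{W'>0}(\det W')^{(\nu-1)/2}e^{-\tr W'/2}\prod_{i=1}^d\det(W'+2x\theta_i\mathrm{Id})^{-1/2}\,\dd W'.$$
Denote the eigenvalues of $W'$ by $2xt_1,\dots,2xt_n$. Then $\mathcal{L}(x)\propto x^\kappa Z(x)$, where $\kappa=n(n+\nu-d)/2$ and $Z$ is the integral of Theorem \ref{th3} with $\beta=1$, $a=(\nu+1)/2$ and $f(t)=\prod_i(t+\theta_i)^{-1/2}$. Hence $-\mathcal{L}'/\mathcal{L}=S-\kappa/x$. This function is positive on $(0,\infty)$, so $\omega(\{0\})=\lim_{x\downarrow0}xS(x)\ge\kappa$. Therefore $-\mathcal{L}'/\mathcal{L}$ has the form \eqref{stieltjes} with the positive measure $\omega-\kappa\delta_0$.
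\end{proof}

\begin{remark}
{\em For $d=1$ this is the theorem on the $F$ distribution in \cite{kelker}. More generally, whenever $Z(0)<\infty$, Theorem \ref{th3} says that $t_1+\dots+t_n$ has a generalized gamma convolution law under the probability measure $\prod_jf(t_j)\,\dd\mu/Z(0)$. For $n=1$ this is Bondesson's theorem on hyperbolically completely monotone densities \cite[Chapter 5]{bond92}. The choice $\beta=1$, $f(t)=e^{-1/(2t)}$ covers the trace of an inverse Wishart matrix with identity covariance. Its one-dimensional case is the result behind Grosswald's theorem on Student's distribution \cite{grosswald}.}
\end{remark}

\section{Tur\'an type inequalities of arbitrary order}

To compare with the inequalities for $\psi$ itself, we remove the gamma factors and put
$$\Psi_n(a,c)=\frac{H_n(a,c,x)}{\prod_{j=0}^{n-1}\Gamma(a+j)}=\det\bigl[(a+j)_k\,\psi(a+j+k,c+j+k,x)\bigr]_{j,k=0}^{n-1}.$$
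This is an entire function of $a$ and $c$, and $\Psi_1(a,c)=\psi(a,c,x)$. We consider the three normalized Tur\'anians
\begin{align*}
\Delta_1(x)&=1-\frac{\Psi_n(a-1,c-1)\Psi_n(a+1,c+1)}{\Psi_n^2(a,c)},\\
\Delta_2(x)&=1-\frac{\Psi_n(a,c-1)\Psi_n(a,c+1)}{\Psi_n^2(a,c)},\\
\Delta_3(x)&=1-\frac{\Psi_n(a-1,c)\Psi_n(a+1,c)}{\Psi_n^2(a,c)}.
\end{align*}

\begin{theorem}\label{th6}
Let $n\ge1$, $a>0$ and $c<a+1$. Put $A=a+n-1$, $B=a+1-c$ and $\omega=\omega_{n,a,c}$. Then for $x>0$
\begin{equation}\label{rep}
A\Delta_1=B\Delta_2=-\int\frac{r\,\dd\omega(r)}{(x+r)^2},\qquad AB\Delta_3=\int\left(1-\frac{x^2}{(x+r)^2}\right)\dd\omega(r).
\end{equation}
In particular, $-\Delta_1$ and $-\Delta_2$ are completely monotonic, $\Delta_3$ is strictly decreasing, and
\begin{equation}\label{ineq1}
\Delta_1<0,\qquad\Delta_2<0,\qquad0<\Delta_3<\frac n{a+1-c}.
\end{equation}
If $c<2-2n$, then also
\begin{equation}\label{ineq2}
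\Delta_1>\frac n{c+2n-2},\qquad\Delta_2>\frac{n(a+n-1)}{(c+2n-2)(a+1-c)}.
\end{equation}
The constant $0$ is best possible in each case, and for $c<2-2n$ so are the other three constants.
\end{theorem}

\begin{proof}[\bf Proof]
Let $S=-H_n'/H_n$. By \eqref{Hstieltjes}, the formulas \eqref{rep} are equivalent to
\begin{equation}\label{toda}
A\Delta_1=B\Delta_2=-(xS)',\qquad AB\Delta_3=nA+x^2S'.
\end{equation}
By analyticity in $a$, with $B$ fixed, it suffices to prove these for $a>1$.

Let $p_k$ be the monic orthogonal polynomials for the weight $w(t)=t^{a-1}(1+t)^{-B}e^{-xt}$ on $(0,\infty)$, and let $h_k=\int p_k^2w\,\dd t$. Let $\mathbb{E}$ denote the mean under the normalized integrand of \eqref{heine}. For $z\in\{0,-1\}$ put $C_k(z)=\int p_k(t)w(t)(t-z)^{-1}\dd t$. The classical formulas of Heine, Christoffel and Uvarov (see \cite{bds}) state that
$$\mathbb{E}\prod_j(t_j-z)=(-1)^np_n(z),\qquad\mathbb{E}\prod_j\frac1{t_j-z}=\frac{(-1)^{n-1}C_{n-1}(z)}{h_{n-1}},$$
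$$\mathbb{E}\prod_j\frac{t_j-z}{t_j-z'}=\frac{p_{n-1}(z)C_n(z')-p_n(z)C_{n-1}(z')}{h_{n-1}}.$$
In particular $p_n(t)=t^n-St^{n-1}+\cdots$. By Sylvester's identity we also have
$$\gamma:=\frac{h_n}{h_{n-1}}=\frac{H_{n+1}H_{n-1}}{H_n^2}=-S',\qquad H_0=1.$$

Write $\langle g\rangle=\int gw\,\dd t/h_{n-1}$ and $r_z=\langle p_np_{n-1}/(t-z)\rangle$. By orthogonality,
$$Q_z:=\frac1{h_{n-1}}\begin{pmatrix}p_n(z)\\p_{n-1}(z)\end{pmatrix}\begin{pmatrix}-C_{n-1}(z)&C_n(z)\end{pmatrix}
=\begin{pmatrix}1-r_z&\langle p_n^2/(t-z)\rangle\\-\langle p_{n-1}^2/(t-z)\rangle&r_z\end{pmatrix}.$$
This matrix has rank one and trace one. The three shifts of the parameters multiply $w$ by $t^{\pm1}$, $(1+t)^{\pm1}$ and $(t/(1+t))^{\pm1}$ respectively. Taking the gamma factors into account, we get
\begin{equation}\label{three}
\begin{gathered}
1-\Delta_1=\frac{a-1}A(1-r_0),\qquad 1-\Delta_2=1-r_{-1},\\
1-\Delta_3=\frac{a-1}A\tr(Q_0Q_{-1}).
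\end{gathered}
\end{equation}

Now $w'/w=(a-1)/t-B/(1+t)-x$. The integrals of $(p_jp_kw)'$, where $j,k\in\{n-1,n\}$, vanish, and this gives
\begin{equation}\label{matrix}
(a-1)Q_0-BQ_{-1}=\begin{pmatrix}A-B&x\gamma\\-x&-n\end{pmatrix}.
\end{equation}
The integral of $(tp_np_{n-1}w)'$ also vanishes, which gives $S+Br_{-1}-x\gamma=0$. Hence $Br_{-1}=-(xS)'$. By the lower right entry of \eqref{matrix}, $(a-1)r_0=-(xS)'-n$. Together with \eqref{three} this proves the first part of \eqref{toda}. Taking determinants in \eqref{matrix} yields
$$-(a-1)B\bigl(1-\tr(Q_0Q_{-1})\bigr)=x^2\gamma-n(A-B),$$
and with \eqref{three} this proves the second part.

The measure $\omega$ has mass $nA$. It is not concentrated at the origin, because $x^{nA}H_n$ is strictly increasing when $B>0$, as the substitution $t\mapsto t/x$ in \eqref{heine} shows. Therefore \eqref{rep} implies the monotonicity statements and \eqref{ineq1}. It also shows that all three Tur\'anians tend to $0$ as $x\to\infty$.

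Finally, let $c<2-2n$, and let $\varphi(t)$ be the integrand of \eqref{heine} at $x=0$. Then $(1+\sigma)\varphi$ is integrable, and
$$\sum_{j=1}^n\frac{\partial}{\partial t_j}\bigl(t_j(1+t_j)\varphi\bigr)=\bigl(nA+(c+2n-2)\sigma\bigr)\varphi.$$
The left-hand side has integral zero, so $S(0+)=nA/(2-2n-c)$. Consequently $\omega(\{0\})=0$ and $\int r^{-1}\dd\omega(r)=nA/(2-2n-c)$. By \eqref{rep}, the limits of $\Delta_1$, $\Delta_2$ and $\Delta_3$ as $x\downarrow0$ are the three non-zero constants in \eqref{ineq1} and \eqref{ineq2}. Strict monotonicity gives \eqref{ineq2} and the sharpness.
\end{proof}

\begin{remark}
{\em For $n=1$ these constants are $1/c$, $a/(c(1+a-c))$ and $1/(1+a-c)$, which are the sharp constants of Baricz and Ismail \cite[Theorems 2--4]{bi}. The identities \eqref{toda} are of the kind familiar from the Toda equations of the fifth Painlev\'e equation \cite{okamoto}, and we derived them by the method of ladder operators \cite{ci}. They do not determine any sign by themselves; the signs and the monotonicity come from Theorem \ref{th4}. There is also a Tur\'an type inequality in the order of the determinant. Under the hypotheses of Theorem \ref{th6},
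$$0<\frac{x^2H_{n+1}H_{n-1}}{H_n^2}=\int\frac{x^2\,\dd\omega(r)}{(x+r)^2}<n(a+n-1),$$
and the quotient increases to its upper bound as $x\to\infty$.}
\end{remark}

\section{Determinants of parabolic cylinder and modified Bessel functions}

The parabolic cylinder function $D_{-a}$, where $a>0$, and the modified Bessel function $K_\nu$, where $\nu\in\mathbb{R}$, have the representations
\begin{align}
\Gamma(a)e^{x^2/4}D_{-a}(x)&=\int_0^\infty t^{a-1}e^{-t^2/2-xt}\,\dd t,\label{pcf}\\
2x^{-\nu/2}K_\nu(2\sqrt x)&=\int_0^\infty t^{\nu-1}e^{-xt-1/t}\,\dd t,\qquad\re x>0.\label{bessel}
\end{align}
Neither $D_{-a}$ nor $K_\nu$ vanishes in the right half-plane. For $K_\nu$ this is Macdonald's theorem \cite[Section 15.7]{watson}. Both facts extend to determinants.

\begin{theorem}\label{th7}
{\rm(a)} If $0<a_1<\dots<a_n$, then the Wronskian of $D_{-a_1},\dots,D_{-a_n}$ has no zeros in $\re x\ge0$. In particular, for $a>0$ the same is true of the Tur\'an determinant $\det[\Gamma(a+j+k)D_{-a-j-k}(x)]_{j,k=0}^{n-1}$.

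{\rm(b)} If $\nu_1<\dots<\nu_n$ are real, then $\det[K_{\nu_j+k}(z)]_{1\le j\le n,\ 0\le k\le n-1}$ has no zeros with $\re z\ge0$ and $z\ne0$. In particular, this holds for the Tur\'an determinant $\det[K_{\nu+j+k}(z)]_{j,k=0}^{n-1}$ for every real $\nu$.
\end{theorem}

\begin{proof}[\bf Proof]
(a) By \eqref{pcf} and Andr\'eief's identity, the Wronskian is a non-zero constant multiple of $e^{-nx^2/4}G(x)$, where
$$G(x)=\int\prod_{j=1}^ne^{-t_j^2/2-xt_j}\,\dd\mu(t)$$
and $\mu$ is the measure \eqref{mu2}. For $a_j=a+j-1$ the same is true of the Tur\'an determinant. The integrand belongs to $\cC_{n+1}$, so $G\in\cC_1$ by Theorem \ref{th2}. The function $G$ is entire. A zero on the imaginary axis would make $\re(-G'/G)$ negative immediately to its right, which is impossible.

(b) Apply Theorem \ref{th3} to the measure \eqref{mu2} with $a_j=\nu_j$ and to $f(t)=e^{-1/t}$. By \eqref{bessel}, $Z(x)$ is a non-zero constant times a power of $x$ times the determinant at $z=2\sqrt x$.
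\end{proof}

\begin{remark}
{\em In part (a), the function $S=-G'/G$ is a Carath\'eodory function which is real on $(0,\infty)$ and tends to $0$ as $x\to+\infty$. So \eqref{herglotz} takes the form $S(x)=\int x(x^2+r^2)^{-1}\dd\rho(r)$, and $S(\sqrt z)/\sqrt z$ is a Stieltjes transform. For $n=1$ this is the representation of $D_{-a-1}(\sqrt z)/(\sqrt zD_{-a}(\sqrt z))$ which was found in \cite{kelker} and used in \cite{bi}.}
\end{remark}

\begin{remark}
{\em Two questions are left open. The hypothesis $\beta\ge1$ was used only to keep the diffusion in the proof of Theorem \ref{th2} away from the boundary of $\Omega$. We expect the theorem to hold for $0<\beta<1$, but we have not proved this. Also, the determinants in \cite{bi} in which $(a,c)$ is shifted by multiples of $(1,2)$ contain the extra factor $\prod_{j<k}(1+t_j+t_k)^2$, and they are not covered by our results.}
\end{remark}

\end{document}
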